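\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3.2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}[2]{\mathbf{I}(#1:#2)}
\newcommand{\sI}{\mathrm{I}_p}
\newcommand{\qI}{\bar{\mathrm{I}}_p}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\qH}{\bar{\mathrm{H}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf On the most informative Boolean function of a given mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a copy of a uniform bit string $X$ whose bits are corrupted
independently with probability $p\in(0,1)$, and let $C$ be a Boolean function
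of $Y$ with mean $\mu$. We prove that
\[ \MI CX\le G_p(\mu) \]
whenever $\mu\le\mu_0(p)$, where $G_p(\mu)$ is the information carried by a
Gaussian halfspace of measure $\mu$. Hamming balls attain this value in the
limit, so this solves the fixed-mean Courtade--Kumar problem for small means.
We also sharpen the bound of Kramer and Saglam for every biased nonconstant
bit, and show that subcubes are optimal at low noise.
\end{abstract}

\section{Introduction}
Let $X$ be uniform on $\{0,1\}^n$, and let $Y$ be the result of sending $X$
through a binary symmetric channel with crossover probability $p$. Courtade
and Kumar~\cite{CK} conjectured that every bit $C=f(Y)$ satisfies
$\MI CX\le\sI$, where $\sI=\MI{Y_1}X$. This is now a theorem
\cite{Chen,KS,KT,MB,OAI1,OAI2}. Write $\mu=\E C$, $\qI=(1-2p)^2$ and
$\qH(C)=4\mu(1-\mu)$. Kramer and Saglam~\cite{KS} proved the refinement
\begin{equation}\tag{Q}\label{eq:Q}
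 \MI CX\le Q(C)=\qI\sH(C)-(\qI-\sI)\qH(C)\le\sI .
\end{equation}
How large can $\MI CX$ actually be at a given mean $\mu\ne1/2$?

We answer this exactly for small means. Let $Z,Z'$ be standard Gaussians with
correlation $1-2p$, choose $z$ with $\Pr[Z\ge z]=\mu$, and define
\[ G_p(\mu)=\MI{\mathbf 1\{Z\ge z\}}{Z'}. \]

\begin{theorem}\label{thm:ball}
For every $\varepsilon>0$ there is $\mu_0>0$ such that, for all $n$, all
$p\in[\varepsilon,1-\varepsilon]$ and every bit $C=f(Y)$ with
$\min(\mu,1-\mu)\le\mu_0$,
\[ \MI CX\le G_p(\mu). \]
At each dyadic $\mu$ in this range, $G_p(\mu)$ is the supremum of $\MI CX$
over all $n$ and $f$. It is approached by Hamming balls with a partly filled
last layer.
\end{theorem}

There is no assumption on the influences of $f$. The inequality behind the
proof also improves \eqref{eq:Q} over the whole range of parameters.

\begin{theorem}\label{thm:all}
For every $p\in[0,1]$ and every bit $C=f(Y)$,
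\[ \MI CX\le Q(C)-\tfrac13(\qI-\sI)\,\qH(C)\bigl(1-\qH(C)\bigr). \]
In particular, $\MI CX\le\sI\sH(C)$ whenever $1/4\le\mu\le3/4$.
\end{theorem}

When the mean is fixed and the noise is small, the optimizer changes.

\begin{theorem}\label{thm:cube}
For every $k\ge1$ there is $p_k>0$ such that, for all $n\ge k$, all $p\le p_k$
and every bit $C=f(Y)$ of mean $2^{-k}$,
\[ \MI CX\le\MI{Y_1\wedge\dots\wedge Y_k}X . \]
\end{theorem}

\subsection{Comparison with earlier bounds}
Theorem~\ref{thm:all} is strictly stronger than \eqref{eq:Q} unless $\mu$ or
$p$ lies in $\{0,1/2,1\}$, and its proof does not use \eqref{eq:Q}. The bound
$\sI\sH(C)$ goes back to Conjecture~2 of~\cite{CK} and is false for very small
means \cite{CT,KOW}. For fixed $p\in(0,1)$ and $\mu\to0$ we have (see the
appendix)
\begin{equation}\label{eq:asymp}
 G_p(\mu)=\qI\,\mu\Bigl(\log\frac1\mu-\frac12\log\log\frac1\mu+O(1)\Bigr),
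\end{equation}
whereas $Q(C)=\qI\,\mu(\log(1/\mu)+O(1))$. So the correction term in
\eqref{eq:Q} falls short of the optimal one by an unbounded factor.

The contraction theorem of~\cite{OAI1} bounds $\MI CX$ by a concave function
of $\sH(C)$. That function is at least $\sI\sH(C)$, and it equals
$\qI\sH(C)-O(\sH(C)^2)$ for small means. The Hellinger and $q$-stability
theorems \cite{JMW,OAI2,Yu78} strengthen the Courtade--Kumar inequality by
changing the functional, and their extremizers are again dictators. To our
knowledge, the dimension-free optimum of $\MI CX$ was not previously known at
any $\mu,p\notin\{0,1/2,1\}$.

\subsection{Related work}
Kindler, O'Donnell and Witmer~\cite{KOW} studied the fixed-mean problem and
showed that halfspaces are optimal in Gaussian space. The closest result to
Theorem~\ref{thm:ball} is due to Yu~\cite{Yu}, who proved that at small means
Hamming balls asymptotically maximize the level-one Fourier weight. This is
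the limit $p\to1/2$ of our statement. Our Lemma~\ref{lem:level} is obtained
from Yu's normal approximation lemma and tilting argument.

We combine two existing ideas. One is to fix a coordinate and compare with a
mean-dependent bound, as in~\cite{KS}. The other is to differentiate in the
noise, as in \cite{CGN,KT,MB}. Without its remainder term, the integrated form
of our inequality \eqref{eq:star} is the comparison between noise and erasures
that originates with Samorodnitsky~\cite{Sam}. Following the conditional mean
along a martingale is in the spirit of Eldan's proof of Borell's
theorem~\cite{Eld}. Low noise in a fixed dimension was treated in~\cite{CK} by
edge isoperimetry; in Theorem~\ref{thm:cube} the threshold does not depend
on~$n$.

\subsection{The intermediate case}
The constant $\mu_0$ must depend on $\varepsilon$. Indeed, at $\mu=2^{-k}$ and
$p\to0$, a subcube has conditional entropy of order $p\log(1/p)$, while a
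Gaussian halfspace has order $\sqrt p$. We do not compute $\mu_0$ or $p_k$,
and we do not determine the optimum between the two regimes. The continuous
conjecture of~\cite{KS} is not addressed here.

\section{Preliminaries}
The introduction measured information in bits; from here on we use nats. We
take $X,Y\in\{\pm1\}^n$ and $f:\{\pm1\}^n\to\{0,1\}$. By symmetry $p\le1/2$.
Write $\rho=1-2p$, $r=\rho^2$ and $\cH_r(f)=\sH(C\mid X)$. With $h$ the binary
entropy, let
\[
 D(b)=\ln2-h\Bigl(\frac{1+b}2\Bigr)=\sum_{k\ge1}\frac{b^{2k}}{2k(2k-1)},
 \qquad s(b)=D(b)-\frac{b^2}2 .
\]
The function $s$ is convex, and $b^4/12\le s(b)\le b_1b^4$ with
$b_1=\ln2-1/2$. To $f$ we attach its mean $\mu$, its variance $v=\mu(1-\mu)$,
and
\[
 a_i=\E[CY_i],\quad W=\sum_ia_i^2,\quad M=\sum_ia_i^4,\quad
 \zeta_i=\E[Y_i\mid C],\quad \Sigma=\sum_i\E s(\zeta_i).
\]
Here $\zeta_i$ equals $a_i/\mu$ or $-a_i/(1-\mu)$, so
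\begin{equation}\label{eq:Sigma}
 M/(48v^3)\le\Sigma\le M/v^3 .
\end{equation}
Fixing $Y_i=\pm1$ gives functions $f_{i\pm}$ with means $\mu\pm a_i$. If $f$
is monotone, then $2a_i$ is the probability that coordinate $i$ is pivotal.

Every $f$ can be replaced by a monotone function on the same cube, with the
same mean, without increasing $\cH_r$ \cite[Lemma~2]{CK}. Replacing $f(y)$ by
$1-f(-y)$ then lets us assume $\mu\le1/2$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $\sum_iD(a_i/\mu)\le\ln(1/\mu)$. In particular $W\le2\mu^2\ln(1/\mu)$.
\item If $g:\{\pm1\}^n\to\{0,\pm1\}$ is nonzero with probability at most
$\eta\le1/2$, then $\sum_i\E[gY_i]^2\le\eta^2\ln(2/\eta^2)$.
\item $W\le\mu/2$. If $\mu\le1/4$, then also $W\le\mu^2\ln(1/(2\mu^2))$.
\end{enumerate}
\end{lemma}

Let $\varphi$ be the standard Gaussian density and $T(z)=\Pr[Z\ge z]$. Define
$\gamma$ by $\gamma(T(z))=\varphi(z)$ and $\gamma(0)=\gamma(1)=0$. We use the
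standard facts that $\gamma''=-1/\gamma$, that $\gamma\ge v/2$, and that
$v/\gamma\to0$ as $v\to0$. Here and below, $\gamma$ stands for $\gamma(\mu)$.

\begin{lemma}\label{lem:level}
\leavevmode
\begin{enumerate}
\item For each $\theta\in(0,1)$ there is $v_0>0$ such that
$(\gamma^2-W)/(2v)\ge\theta\Sigma$ whenever $0<v\le v_0$.
\item Every $f$ satisfies $\sqrt W\le\gamma+O(M)$, with an absolute constant.
\end{enumerate}
\end{lemma}

Finally, let $\Psi_r(\mu)=h(\mu)-G_p(\mu)$ be the Gaussian conditional
entropy, and put $F_r=-\Psi_r''/(1-r)$. Thus $\Psi_0=h$ and $F_0=1/v$.

\begin{lemma}\label{lem:gauss}
We have $\partial_r\Psi_r=-\gamma^2F_r/2$. Moreover, for $r_0<1$ the following
holds uniformly in $r\le r_0$. The ratios $F_r/F_0$ and $F_r''/F_0''$ are
bounded and tend to $1$ as $v\to0$, and the first is bounded below by a
positive constant.
\end{lemma}

These three lemmas are proved in Appendix~\ref{app}.

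\section{The proof}
All three theorems rest on a comparison between lowering the noise on a
coordinate and revealing that coordinate. Let
\[
 \Gamma_i=\cH_r(f)-\tfrac12\cH_r(f_{i+})-\tfrac12\cH_r(f_{i-}),\qquad
 \beta_i=\E[Y_i\mid C,X_{-i}].
\]

\begin{lemma}\label{lem:star}
For $0<r<1$ we have $\Gamma_i=\E[D(\beta_i)-D(\rho\beta_i)]$ and
$-\partial_r\cH_r(f)=\sum_i\lambda_i$, where
\begin{equation}\tag{$\star$}\label{eq:star}
 \lambda_i=\sum_{k\ge1}\frac{r^{k-1}\,\E\beta_i^{2k}}{2(2k-1)}
 \le\frac{\Gamma_i}{1-r}-(1-r)\,\E s(\zeta_i).
\end{equation}
\end{lemma}
\begin{proof}
Let $U=X_{-i}$, which is independent of $(X_i,Y_i)$. Then
$\mathbf I(C:Y_i\mid U)=\E D(\beta_i)$ and
$\mathbf I(C:X_i\mid U)=\E D(\rho\beta_i)$. Their difference is $\Gamma_i$.

Now give each coordinate its own parameter $r_i$. In
$\MI CX=\MI CU+\E D(\sqrt{r_i}\beta_i)$, neither the first term nor the law of
$\beta_i$ depends on $r_i$. Hence the partial derivative in $r_i$ is
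$\lambda_i$. Finally,
\[
 \frac{\Gamma_i}{1-r}-\lambda_i
 =\sum_{k\ge2}\frac{1+r+\dots+r^{k-1}-kr^{k-1}}{2k(2k-1)}\,\E\beta_i^{2k}
 \ge(1-r)\,\E s(\beta_i),
\]
and $\E s(\beta_i)\ge\E s(\zeta_i)$ because $\E[\beta_i\mid C]=\zeta_i$.
\end{proof}

For Theorem~\ref{thm:ball} we integrate \eqref{eq:star} along a random
restriction. Give each coordinate an independent uniform time in $[0,1]$, at
which it is fixed to a uniform sign. Let $f_u$ be the resulting function at
time $u$. For any functional $\phi$,
\begin{equation}\label{eq:gen}
 \frac{\mathrm d}{\mathrm du}\E\phi(f_u)=\frac{\E\,\cA\phi(f_u)}{1-u},\qquad
 \cA\phi(g)=\sum_i\Bigl(\frac{\phi(g_{i+})+\phi(g_{i-})}2-\phi(g)\Bigr).
\end{equation}
We measure how far a function is from a Gaussian halfspace by
\[ \delta=|\gamma^2-W|/v+\Sigma, \]
with $\delta=0$ for constants. Put
\[
 N=\frac1r\int_0^r\E\delta(f_u)\,\mathrm du,\qquad
 K=\max_{0\le u\le r}\E M(f_u).
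\]
Until the end of Section~\ref{sec:fourth} we assume $0<r\le r_0<1$. Constants
may depend on $r_0$, and all estimates are uniform in $n$, $f$ and $r$.

\begin{lemma}\label{lem:comp}
There is $c>0$ such that $\cH_r(f)-\Psi_r(\mu)\ge r\bigl(cN-O(K)\bigr)$.
\end{lemma}

The loss $O(K)$ comes from restrictions whose mean is no longer small, which
can beat halfspaces. The main step is to show that this loss is negligible
next to $N$, however small $N$ may be.

\begin{lemma}\label{lem:fourth}
For monotone nonconstant $f$, we have $K=o(N)$ as $\mu\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $r_0=(1-2\varepsilon)^2$. Nothing needs proof if $r=0$ or $f$ is
constant. Otherwise we may assume that $f$ is monotone with $\mu\le\mu_0$. The
two lemmas give $\cH_r(f)\ge\Psi_r(\mu)$ once $\mu_0$ is small enough.

For the converse, let $f$ indicate $\mu2^n$ points of largest coordinate sum.
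As $n\to\infty$, the pair $(C,\sum_iX_i/\sqrt n)$ converges in law to
$(\mathbf 1\{Z\ge z\},Z')$. Data processing and lower semicontinuity of mutual
information give $\liminf\MI CX\ge G_p(\mu)$.
\end{proof}

\subsection{A comparison lemma}
\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $\Delta_r=\cH_r-\Psi_r(\mu)$, viewed as a functional of the Boolean
function. We first show that every function satisfies
\begin{equation}\label{eq:local}
 \partial_r\Delta_r-\frac{\cA\Delta_r}{1-r}\ge c\,\delta-O(M).
\end{equation}
For constant functions all terms vanish. Otherwise, Taylor's formula gives
\[
 \frac{\Psi_r(\mu)-\frac12\Psi_r(\mu+a)-\frac12\Psi_r(\mu-a)}{1-r}
 =\frac{a^2}2F_r(\mu)+\frac1{12}\int_{-a}^a(a-|t|)^3F_r''(\mu+t)\,\mathrm dt .
\]
Take $a=|a_i|\le\min(\mu,1-\mu)$. At $r=0$ the left side is $\E D(\zeta_i)$,
so the last term is $\E s(\zeta_i)$. For general $r$ the last term is
therefore at most $B\,\E s(\zeta_i)$, where $B$ is the supremum of
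$F_r''/F_0''$ within distance $\min(\mu,1-\mu)$ of $\mu$. Together with
\eqref{eq:star} and Lemma~\ref{lem:gauss}, this shows that the left side of
\eqref{eq:local} is at least
\begin{equation}\label{eq:source}
 vF_r\cdot\frac{\gamma^2-W}{2v}-(B-1+r)\Sigma .
\end{equation}
As $v\to0$, both $vF_r$ and $B$ tend to $1$. By Lemma~\ref{lem:level}(1) with
$\theta\in(r_0,1)$, the expression \eqref{eq:source} is at least $c\delta$ for
$v$ below a suitable constant. Above that constant, $F_r$ is of order $1$ and
$B=O(1)$. Also $\Sigma=O(M)$ by \eqref{eq:Sigma}, and $(W-\gamma^2)_+=O(M)$ by
Lemma~\ref{lem:level}(2). This proves \eqref{eq:local}.

Now let $r(u)=(r-u)/(1-u)$, which falls from $r$ to $0$ as $u$ rises from $0$
to $r$. By \eqref{eq:gen} and \eqref{eq:local},
\[
 -\frac{\mathrm d}{\mathrm du}\E\Delta_{r(u)}(f_u)
 \ge\frac{1-r(u)}{1-u}\bigl(c\,\E\delta(f_u)-O(K)\bigr).
\]
The fraction lies between $1-r_0$ and $1/(1-r_0)$. Since $\Delta_0=0$,
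integrating over $[0,r]$ proves the lemma.
\end{proof}

\subsection{The fourth-moment lemma}\label{sec:fourth}
We show that large coefficients contribute little to $K$, and that the vector
of coefficients almost keeps the direction it had at an early time.

\begin{proof}[Proof of Lemma~\ref{lem:fourth}]
Write $M_q(u)=\E\sum_ja_j(f_u)^q$. All $a_j$ are nonnegative. Since $W\le v$,
we have $M_2(u)\le\mu$ and $0<K\le\mu$.

\medskip\noindent\emph{Persistence.}
The quantity $\E s(\zeta_j)=\mu s(a_j/\mu)+(1-\mu)s(a_j/(1-\mu))$ is convex in
$(\mu,a_j)$. Conditionally on coordinate $j$ staying free, restriction
preserves the expectation of this pair. So
$\E\Sigma(f_u)\ge(1-r_0)\E\Sigma(f_t)$ for $t\le u\le r$. Averaging over
$u\in[r/2,r]$ and then using \eqref{eq:Sigma}, we get
\begin{equation}\label{eq:persist}
 \E\Sigma(f_t)=O(N)\quad(t\le r/2),\qquad M_4(0)=O(\mu^3N).
\end{equation}

\noindent\emph{Growth.}
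Fixing a coordinate $i\ne j$ changes $a_j$ to $a_j\pm a_{ij}$, where
$|a_{ij}|\le a_j$. For $q\in\{4,5\}$ this raises $a_j^q$ by at most
$15a_j^{q-2}a_{ij}^2$ on average. Fixing $j$ itself sets $a_j$ to zero.
Lemma~\ref{lem:basic}(1), applied to the indicator that $j$ is pivotal, gives
$\sum_ia_{ij}^2\le2a_j^2\ln(1/a_j)$. Hence, with $L=30/(1-r_0)$,
\[ M_q'(u)\le L\,\E\sum_ja_j^q\ln(1/a_j). \]
By Jensen's inequality with weights $a_j^q$, for small $\mu$,
\[
 M_5'\le LM_5\ln\frac{M_4}{M_5}\le LM_5\ln\frac K{M_5},\qquad
 M_4'\le\frac L2M_4\ln\frac{M_2}{M_4}\le LK\ln\frac1K .
\]
The first bound says that $e^{Lu}\ln(K/M_5(u))$ is nondecreasing. Since
$M_5(0)\le M_4(0)^{5/4}\le K^{5/4}$, it follows that
\begin{equation}\label{eq:five}
 M_5(u)\le K^{1+2\tau}\quad(u\le r),\qquad\text{where }\tau=e^{-L}/8 .
\end{equation}
By averaging, we can choose $t\le rK^\tau$ with $\E\delta(f_t)\le NK^{-\tau}$.
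For small $\mu$ we have $t\le r/2$. The bound on $M_4'$ and
\eqref{eq:persist} give
\begin{equation}\label{eq:early}
 M_4(u)=o(N+K)\qquad(u\le t).
\end{equation}

\noindent\emph{Direction.}
Fix $u\in[t,r]$ and put $\theta=(1-u)/(1-t)\ge1-r_0$. Let $g=f_t$, and let $b$
and $a$ be the coefficient vectors of $g$ and $f_u$. Let $S$ be the set of
coordinates still free at time $u$, and let $b_S$ be $b$ with its other
entries set to zero. From here on, $v,\gamma,M,\Sigma,\delta$ refer to $g$,
and $|\cdot|$ is the Euclidean norm. We have
\[ \E[a\mid g,S]=b_S,\qquad \E[|a|^2\mid g,S]\le v. \]

Call $g$ \emph{regular} if it is nonconstant and $|b|^2\ge\gamma^2/2$. If $g$
is not regular, then $v$ and $|b|$ are $O(\delta)$, because $\gamma\ge v/2$.
If $g$ is regular, put $\chi=M/|b|^4$. Then $v\chi$ and $|b|\chi$ are
$O(M/v^3)=O(\delta)$. Given a regular $g$, the variable
$y=|b_S|^2/(\theta|b|^2)$ has mean $1$ and variance $O(\chi)$, and
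$\sqrt y\ge(3y-y^2)/2$. So in both cases
\[
 \E[|b_S|\mid g]\ge\sqrt\theta\,|b|-O(\delta)\ge\sqrt\theta\,\gamma-O(\delta),
\]
where the last step uses $\gamma-|b|\le|\gamma^2-|b|^2|/\gamma\le2\delta$.

On the other hand, $\gamma''=-1/\gamma$ is concave, so every nonconstant
function satisfies $\cA\gamma\le-W/(2\gamma)\le-\gamma/2+\delta$. By
\eqref{eq:gen}, the derivative of $\E\gamma(f_w)/\sqrt{1-w}$ in $w$ is at most
$O(\E\delta(f_w))$. Integrating over $[t,u]$ and using
Lemma~\ref{lem:level}(2),
\[ \E|a|\le\E\gamma(f_u)+O(K)\le\sqrt\theta\,\E\gamma+O(N+K). \]
Subtracting the last two displays gives
\begin{equation}\label{eq:dir}
 \E\bigl[|a|-|b_S|\bigr]=O(K+NK^{-\tau}).
\end{equation}

Define $\tilde a=|a|\,b_S/|b_S|$ if $g$ is regular and $y\ge1/2$, and
$\tilde a=0$ otherwise. In the first case, since $|a|\le1/2$,
\[
 |a-\tilde a|^2=2|a|\Bigl(|a|-\frac{\langle a,b_S\rangle}{|b_S|}\Bigr)
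 \le|a|-\frac{\langle a,b_S\rangle}{|b_S|}.
\]
Given $(g,S)$, the right side has mean $\E[|a|\mid g,S]-|b_S|$. This quantity
is nonnegative for every $(g,S)$, so \eqref{eq:dir} bounds the contribution of
the first case. The second case contributes $O(\E\delta)$, by Chebyshev's
inequality for $y$ and the bounds on $v$ and $v\chi$. Hence
\begin{equation}\label{eq:close}
 \E|a-\tilde a|^2=O(K+NK^{-\tau}).
\end{equation}
For regular $g$ we also have
$\E[\sum_j\tilde a_j^4\mid g]=O(v\chi)=O((v/\gamma)^4M/v^3)$. Recall that
$v/\gamma\to0$ as $v\to0$. So for each $\epsilon>0$ this is at most
$\epsilon\Sigma+O_\epsilon(M)$. By \eqref{eq:persist} and \eqref{eq:early},
\begin{equation}\label{eq:tilde}
 \E\sum_j\tilde a_j^4=o(N+K).
\end{equation}

\noindent\emph{Conclusion.}
For every $j$,
\[ a_j^4\le K^{-\tau}a_j^5+16\tilde a_j^4+4K^{2\tau}(a_j-\tilde a_j)^2 . \]
The first term suffices if $a_j\ge K^\tau$, the second if $a_j\le2\tilde a_j$,
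and the third otherwise. Summing over $j$ and using \eqref{eq:five},
\eqref{eq:tilde} and \eqref{eq:close}, we obtain $M_4(u)=o(N+K)$ for
$t\le u\le r$. With \eqref{eq:early}, this gives $K=o(N+K)$, and so $K=o(N)$.
\end{proof}

\subsection{The induction step at every mean}
In this section we prove Theorem~\ref{thm:all}. Write
\[
 y=(1-2\mu)^2,\qquad R=1-\tfrac23y-\tfrac13y^2,\qquad J=r\ln2-D(\sqrt r).
\]
The first assertion of the theorem is
\begin{equation}\label{eq:target}
 \cH_r(f)\ge(1-r)h(\mu)+JR .
\end{equation}
The second follows from it, since
$h(\mu)\le\ln2-y/2-y^2/12\le R\ln2$ for $y\le1/4$.

We need three facts about the noise. First, $J'=b_1-\Lambda$, where
\[ \Lambda=\frac{\atanh\rho}{2\rho}-\frac12=\sum_{m\ge1}\frac{r^m}{4m+2}. \]
Second, as in~\cite{KS}, $J/(1-r)=\sum_{m\ge1}b_mr^m$ with
$b_m=\int_0^1t^{2m}(1+t)^{-1}\mathrm dt\le1/(4m+1)$. Comparing coefficients
and using $b_1<0.19315$, we get
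\begin{equation}\label{eq:J}
 \frac J{1-r}\le1.16\Lambda,\qquad \frac J{1-r}\le\frac{10}9\Lambda+0.008 .
\end{equation}
Third,
\begin{equation}\label{eq:Lambda}
 \tfrac12(1-r)\ln2+0.305\Lambda\ge0.161,
 \qquad\text{and hence}\qquad 0.102r\le0.057+0.0875\Lambda .
\end{equation}
Indeed, the first left side is convex in $r$, and at $r=0.81$ it exceeds
$0.1628$ and has slope in $(-0.006,0)$. Multiplying by $0.286$ yields the
second inequality.

Suppose that \eqref{eq:target} fails. Take a counterexample $f$ with $n$
minimal; we may assume it is monotone with $0<\mu\le1/2$. The two sides of
\eqref{eq:target} agree at $r=0$ and $r=1$, so the violation is largest at
some $r\in(0,1)$. There the derivatives agree, which means
\begin{equation}\label{eq:budget}
 \sum_i\lambda_i=h(\mu)-b_1R+\Lambda R .
\end{equation}
Put $d_i=2a_i$. By minimality, \eqref{eq:target} holds for $f_{i\pm}$.
Subtracting gives
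\[
 \Gamma_i<(1-r)\E D(\zeta_i)+Jq_i,\qquad
 q_i=d_i^2\bigl(\tfrac23+2y+\tfrac13d_i^2\bigr).
\]
Therefore, by \eqref{eq:star},
\begin{equation}\label{eq:cost}
 \lambda_i<\tfrac12\E\zeta_i^2+r\,\E s(\zeta_i)+\frac J{1-r}\,q_i .
\end{equation}
We now show that \eqref{eq:budget} is impossible.

\medskip\noindent\emph{The case $\mu\le1/4$.}
Let $w=W/\mu$ and $\bar w=\mu\ln(1/(2\mu^2))$. By Lemma~\ref{lem:basic}(3),
$w\le\min(\bar w,1/2)$. We have $R=\frac{16}3\mu P$ with
$P=1-2\mu+2\mu^2-\mu^3$. Since $d_i\le2\mu$,
\[ \sum_iq_i\le w\omega R,\qquad\text{where }\omega=(2-6\mu+7\mu^2)/P . \]
We claim that $w\omega\le0.815$. On $(0,0.19]$ we have
$\omega-2(1-\mu)=\mu^2(6\mu-1-2\mu^2)/P<0.004$. Also, $2(1-\mu)\bar w$ is
log-concave, and at $0.19$ it has positive slope and value below $0.81$. This
proves the claim on $(0,0.19]$. On $[0.19,0.25]$ we have $\omega\le1.63$,
because the convex function
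$P(\omega-1.63)=0.37-2.74\mu+3.74\mu^2+1.63\mu^3$ is negative at both ends.
The claim follows from $w\le1/2$.

Next, sum the first two terms of \eqref{eq:cost} over $i$. By
Lemma~\ref{lem:basic}(1) and~(3), the event $C=1$ contributes
\[
 (1-r)\frac W{2\mu}+r\mu\sum_iD(a_i/\mu)
 \le\mu\ln\frac1\mu-\frac\mu2(1-r)\ln2 .
\]
The event $C=0$ contributes at most $0.51W/(1-\mu)$, because
$|\zeta_i|\le1/3$ there and $9D(1/3)<0.51$. For the third term, \eqref{eq:J}
gives the bound $(0.906\Lambda+0.0066)R$. Comparing with \eqref{eq:budget} and
dividing by $\mu$,
\[
 \frac{0.51w}{1-\mu}>\frac{1-\mu}\mu\ln\frac1{1-\mu}-0.2\frac R\mu
 +\frac12(1-r)\ln2+0.094\Lambda\frac R\mu .
\]
Since $R/\mu\ge3.25$, inequality \eqref{eq:Lambda} turns this into
\[
 0.51w>(1-\mu)\Theta,\qquad
 \Theta=0.161+\frac{1-\mu}\mu\ln\frac1{1-\mu}-\frac{16}{15}P .
\]
The middle term of $\Theta$ is $1-\sum_{m\ge1}\mu^m/(m(m+1))$. So $\Theta$ is
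concave and increasing on $[0,1/4]$, and $(1-\mu)\Theta$ is concave. At
$\mu=0,\ 0.082,\ 0.17,\ 0.25$ the latter exceeds
$0.094,\ 0.195,\ 0.257,\ 0.280$.

On the three intervals between these points we use, in turn,
$w\le0.1+3.3\mu$, $w\le0.25+1.47\mu$ and $w\le1/2$. The first two come from
the tangents to $\bar w$ at $1/20$ and $1/8$. At the four points, $0.51$ times
these linear bounds is at most $0.051,\ 0.190,\ 0.255,\ 0.255$. This is a
contradiction.

\medskip\noindent\emph{Coefficient bounds for $\mu>1/4$.}
Let $d_1$ be the largest $d_i$ and put $\eta=\min(1/2,1-d_1)$. A dictator
satisfies \eqref{eq:target} with equality, so $\eta>0$. We claim that
$y\le\eta^2$ and
\begin{equation}\label{eq:V}
 \sum_id_i^2\le V_2:=1-y-\eta(1-\eta),\qquad
 \sum_id_i^4\le V_4:=(1-\eta)^4+\eta^2(\eta-y).
\end{equation}
Suppose first that $d_1\ge1/2$. Then $g=\E[2C-1\mid Y_{-1}]$ takes values in
$\{0,\pm1\}$ and is nonzero with probability $\eta$. So $\sqrt y\le\eta$,
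$d_i\le\eta$ for $i\ge2$, and $y+\sum_{i\ge2}d_i^2\le\eta$. The claim follows.

Now suppose that $d_1<1/2$, and let $e=2C-2\mu-\sum_id_iY_i$. By independence,
\[ \E\cos(\pi e)=\cos(2\pi\mu)\prod_i\cos(\pi d_i)\le0 . \]
We have $\cos(\pi e)\ge\pi(1/4-e^2)$. For $|e|\le1$ this is a tangent bound
for the convex function $t\mapsto\cos(\pi\sqrt t)$ on $[0,1]$, and for $|e|>1$
it is trivial. Hence $1-y-\sum_id_i^2=\E e^2\ge1/4$, which gives \eqref{eq:V}
with $\eta=1/2$. (Related level-one bounds appear in \cite{JMW,Yu78}.)

We also record that, for $y\le1/4$,
\begin{equation}\label{eq:central}
 \E\zeta_i^2=\frac{d_i^2}{1-y},\qquad
 \E s(\zeta_i)\le b_1\frac{1+3y}{(1-y)^3}d_i^4,\qquad
 h(\mu)-b_1R\ge\frac12-0.381y .
\end{equation}
The last bound uses $s(\sqrt y)\le y^2/10$.

\medskip\noindent\emph{The case $\mu>1/4$ and $\eta\le1/5$.}
Monotonicity gives $\E|\beta_1|=d_1$. So the series in \eqref{eq:star} shows
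that $\lambda_1\le(1-\eta)(1/2+\Lambda)$. For $i\ge2$, the bounds
\eqref{eq:cost}, \eqref{eq:J} and \eqref{eq:central} give
$\lambda_i\le d_i^2(0.531+0.882\Lambda)$. Lemma~\ref{lem:basic}(2), applied to
$g$, gives $\sum_{i\ge2}d_i^2\le0.783\eta$. Altogether,
\[ \sum_i\lambda_i\le\tfrac12-0.08\eta+\Lambda(1-0.3\eta). \]
But $y\le\eta/5$, so the right side of \eqref{eq:budget} is at least
$\frac12-0.077\eta+\Lambda(1-0.2\eta)$. This is a contradiction.

\medskip\noindent\emph{The case $\mu>1/4$ and $1/5\le\eta\le1/2$.}
Subtracting the sum of \eqref{eq:cost} from \eqref{eq:budget}, and using
\eqref{eq:J}, \eqref{eq:V} and \eqref{eq:central}, we get
$A_0-rA_1+\Lambda A_2<0$, where
\begin{gather*}
 A_0=\frac{\eta(1-\eta)}{2(1-y)}-0.381y,\qquad
 A_1=b_1\frac{1+3y}{(1-y)^3}V_4,\\
 A_2=R-1.16\bigl[(\tfrac23+2y)V_2+\tfrac13V_4\bigr].
\end{gather*}
For $0\le y\le\eta^2$ we have $V_4\ge1/8$, and
\[
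 \partial_yA_0\le\tfrac29-0.381<0,\qquad \partial_y\ln A_1\ge3-2>0,\qquad
 \partial_yA_2\le-\tfrac23+0.29<0 .
\]
So the worst case is $y=\eta^2$, where
\begin{gather*}
 A_0=\frac\eta{2(1+\eta)}-0.381\eta^2,\qquad
 A_1=b_1\frac{(1-3\eta+3\eta^2)(1+3\eta^2)}{(1-\eta)^2(1+\eta)^3},\\
 A_2=(1-\eta)\bigl(-0.16+2.16\eta-\tfrac{236}{75}\eta^2+\tfrac13\eta^3\bigr).
\end{gather*}
On $[1/5,1/2]$, the function $A_0$ is concave, and $A_2$ is a product of
positive concave functions. The function $A_1$ is log-convex: the second
derivative of $\ln(1-3\eta+3\eta^2)$ exceeds $-1$, that of $-2\ln(1-\eta)$
exceeds $2$, and the other factors are log-convex. It therefore suffices to
evaluate at the two endpoints, which gives
\[ A_0\ge0.068,\qquad A_1\le0.102,\qquad A_2\ge0.0875 . \]
This contradicts \eqref{eq:Lambda} and completes the proof of
Theorem~\ref{thm:all}.\qed

\subsection{The induction step at low noise}
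It remains to prove Theorem~\ref{thm:cube}. The case $k=1$ is contained in
Theorem~\ref{thm:all}, so fix $k\ge2$. Constants now depend on $k$, and $o(1)$
refers to $p\to0$, uniformly in $n$ and $f$.

Let $e_j$ be the value of $\cH_r$ on the conjunction of $j$ bits. Only the
accepting point and its $j$ neighbors contribute to order $p$, so
\[ e_j=2^{-j}j\bigl(2h(p)-p\ln j+o(p)\bigr). \]
Put $\kappa=2^ke_k/k\sim2p\ln(1/p)$. Fix a smooth function $\ell$ with
$0\le\ell'\le1$, such that $\ell(t)=t$ for $t\le k$ and $\ell(t)=k+1/2$ for
$t\ge k+1$. Let $S(\mu)=\mu\,\ell(\log_2(1/\mu))$. We show that, for small
$p$, every $f$ satisfies
\[ \cH_r(f)\ge\kappa S(\mu). \]
At $\mu=2^{-k}$ this is the theorem.

Take a counterexample with $n$ minimal. For $\mu\le1/2$ we have
$S(\mu)\ge S(1-\mu)$: this is elementary on $[1/4,1/2]$, and below $1/4$ it
follows from $S(\mu)\ge2\mu$. So we may assume that $f$ is monotone, that
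$\mu\le1/2$, and that all $a_i>0$. By minimality, every $i$ satisfies
\begin{equation}\label{eq:low}
 \Gamma_i<\kappa q_i,\qquad
 q_i=S(\mu)-\tfrac12S(\mu+a_i)-\tfrac12S(\mu-a_i).
\end{equation}
As $S$ is linear on $[0,2^{-k-1}]$, this forces $\mu>2^{-k-2}$. The formula
for $e_j$ gives $e_j\ge\kappa S(2^{-j})$ for $j\le k+1$ and small $p$. So $f$
is not a conjunction, and $\log_2(1/\mu)\le\min(n-1,k+2)$.

By Lemma~\ref{lem:basic}(1), some $i$ has
$D(a_i/\mu)\le\frac{k+2}{k+3}\ln2$. Write $a=a_i$ and $\alpha=a/\mu$; thus
$\alpha$ is bounded away from $1$. From $0\le\ell'\le1$ we get
$q_i\le\frac\mu2(1+\alpha)\log_2(1+\alpha)$. This bound is strictly convex in
$\alpha$ and equals $a$ at $\alpha=0$ and $\alpha=1$. Also, $S''$ is bounded.
Hence there are constants $c,L>0$ with
\begin{equation}\label{eq:q}
 q_i\le\min\{(1-c)a,\ La^2\}.
\end{equation}
Let $U=X_{-i}$, $u_\pm=\Pr[C=1\mid U,Y_i=\pm1]$ and $d=u_+-u_-\ge0$. Then
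$\E d=2a$ and
\[
 \E[d(1-d)]\le\E[u_+(1-u_+)+u_-(1-u_-)]=O(\cH_r(f))=O(h(p)).
\]

Suppose that $a\le\sqrt p$. Then $\E\Var(C\mid U)=O(h(p)+a)=O(\sqrt p)$. Since
$a=\E[\beta_i(C-\E[C\mid U])]$, Cauchy--Schwarz gives
$a^2=O(\sqrt p\,\E\beta_i^2)$. So $\Gamma_i\ge\frac12(1-r)\E\beta_i^2$ is at
least a constant times $\sqrt p\,a^2$. For small $p$ this contradicts
\eqref{eq:low} and \eqref{eq:q}.

Suppose that $a>\sqrt p$, and put $\omega=h(p)\ln(1/p)/a=o(1)$. The event
$d<1-\omega$ contributes $O(h(p)/\omega)=o(a)$ to $\E d$. So its complement
has probability at least $(2-o(1))a$, and there
$|\beta_i|\ge d/(2-d)\ge1-2\omega$. Convexity gives
$D(b)-D(\rho b)\ge2pb\atanh(\rho b)$, and therefore
\[
 \Gamma_i\ge(2-o(1))\,ap\ln\frac1{2p+2\omega}
 =(1-o(1))\,\kappa a\,\frac{\ln(a/p)}{\ln(1/p)} .
\]
The last fraction always exceeds $1/2$, and it is $1-o(1)$ if $a\ge1/(3L)$.
Whether or not $a\ge1/(3L)$, this contradicts \eqref{eq:low} and
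\eqref{eq:q}.\qed

\section{Statement on AI use}
This paper and its proofs were produced by Claude, an AI model, and have not
been machine-checked. The decimals in the proof of Theorem~\ref{thm:all} come
from evaluating elementary functions at the stated points.

\appendix
\section{Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part (1) is subadditivity of the entropy of $Y$ given $C=1$, as in~\cite{IMR}.

For (2), take a unit vector $c$, and put $S=\sum_ic_iY_i$ and
$q=\ln(2/\eta^2)>2$. Haagerup's inequality~\cite{Haa} states that
$\E|S|^q\le\E|Z|^q$ for $q\ge2$. The Stirling bound
$\Gamma(t+\frac12)\le\sqrt{2\pi}(t/e)^t$ for the gamma function gives
$\E|Z|^q\le\sqrt2(q/e)^{q/2}$. By H\"older's inequality,
\[
 \E[gS]^2\le\eta^{2-2/q}\|S\|_q^2
 \le\eta^2\,\frac qe\,(2/\eta^2)^{1/q}=\eta^2q .
\]

For (3), apply Bessel's inequality and part (2) to $g(y)=f(y)-f(-y)$. This
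function has coefficients $2a_i$ and is nonzero with probability at most
$2\mu$.
\end{proof}

For Lemma~\ref{lem:level} we use the following case of Yu's
signed-third-moment estimate \cite[Lemma~1]{Yu}. Let $\xi_i$ be independent
and centered, with $\sum_i\E\xi_i^2=1$, $|\xi_i|\le t_i\le1/2$ and
$\sum_it_i^2\le8$. Let $g$ be $1$-Lipschitz, and $C^2$ with $|g''|\le L$ on
each side of some point of $[-1,1]$. Then, with an absolute constant,
\begin{equation}\label{eq:yu}
 \Bigl|\E g\Bigl(\sum_i\xi_i\Bigr)-\E g(Z)\Bigr|
 =O\Bigl(\sum_i|\E\xi_i^3|+(1+L)\sum_it_i^4\Bigr).
\end{equation}
The next lemma records Yu's tilting argument in the form we need. Put
$\psi(w)=w^2/2-\ln\cosh w\ge0$.

\begin{lemma}\label{lem:tilt}
Let $c$ be a nonnegative unit vector, $S=\sum_ic_iY_i$, $\chi=\sum_ic_i^4$ and
$z\ge0$. If $(1+z)^3\chi$ is below a suitable absolute constant, then
\[
 \E(S-z)_+\le\E(Z-z)_+\cdot
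 \exp\Bigl(-\sum_i\psi(zc_i)+O\bigl((1+z)^3\chi\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\tilde\E$ denote expectation under the density proportional to $e^{zS}$,
and let $g(t)=t_+e^{-zt}$. Then
\[
 \frac{\E(S-z)_+}{\E(Z-z)_+}
 =e^{-\sum_i\psi(zc_i)}\,\frac{\tilde\E g(S-z)}{\E g(Z)} .
\]
Under the new law the $Y_i$ are independent with means $\tanh(zc_i)$. So $S$
has mean $z-d$ and variance $\sigma^2$, where $0\le d\le z^3\chi/3$ and
$1-z^2\chi\le\sigma^2\le1$. The variables
$\xi_i=c_i(Y_i-\tanh(zc_i))/\sigma$ satisfy the hypotheses of \eqref{eq:yu}
with $t_i=2c_i/\sigma$, and $|\tilde\E\xi_i^3|=O(zc_i^4)$. The function
$t\mapsto g(\sigma t-d)$ has its kink at $d/\sigma\in[0,1]$, and we may take
$L=2z$. Thus
\[ \tilde\E g(S-z)\le\E g(\sigma Z-d)+O((1+z)\chi). \]
On $[0,\infty)$ the density of $\sigma Z-d$ is at most $\varphi/\sigma$, so
$\E g(\sigma Z-d)\le\E g(Z)/\sigma$. Finally, $1/\E g(Z)=O((1+z)^2)$.
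\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
By symmetry we may assume $0<\mu\le1/2$ and $a_i\ge0$. For every $z$ and every
unit vector $c$, with $S$ as above,
\begin{equation}\label{eq:dual}
 \langle a,c\rangle\le z\mu+\E(S-z)_+,\qquad zT(z)+\E(Z-z)_+=\varphi(z).
\end{equation}

For (1), write $\alpha=a/\mu$, $t=\ln(1/\mu)$, $m(\mu)=\gamma(\mu)/\mu$ and
$E=\sum_is(\alpha_i)$. We have $\Sigma\le(1+O(\mu^3))\mu E$. Since $\theta<1$
is arbitrary, it suffices to show that, for small $\mu$,
\begin{equation}\label{eq:level}
 |\alpha|^2/2+\theta E\le m(\mu)^2/2 .
\end{equation}
The Mills expansion $\varphi(z)/T(z)=z+1/z+O(z^{-3})$ shows that
$m^2/2=t-O(\ln t)$. It also shows that the derivative of $m^2/2$ in $t$, which
is $m\,(m-T^{-1}(\mu))$, tends to $1$.

Suppose that \eqref{eq:level} fails; constants may now depend on $\theta$.
Lemma~\ref{lem:basic}(1) says that $|\alpha|^2/2+E\le t$. Hence
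$0<E=O(\ln t)$ and $|\alpha|^2\sim2t$. Fix $L\ge1$ with
$D(\tanh L)\ge\frac12+\frac{1+\theta}2b_1$, and let
$w_i=\min(\atanh\alpha_i,L)$. Then
\begin{equation}\label{eq:legendre}
 \alpha_iw_i-\ln\cosh w_i\ge\frac{\alpha_i^2}2+\frac{1+\theta}2s(\alpha_i),
\end{equation}
because the left side equals $D(\alpha_i)$ if $w_i<L$ and is at least
$D(\tanh L)$ otherwise. Since $w_i=\alpha_i+O(\alpha_i^3)$, we have
$|w|^2\sim2t$. Both $\sum_iw_i^4$ and $P=\sum_i\psi(w_i)$ are within constant
factors of $E$. So there is a constant $\epsilon\in(0,1/2)$ with
$2\epsilon P\le(1-\theta)E/2$.

Take $c=w/|w|$, and define $z$ and $\mu'$ by
$T(z)=\mu'=\mu e^{(1-\epsilon)P}$. Then $z\sim|w|$, and
$(1+z)^3\chi=O(P/\sqrt t)$ is both $o(1)$ and $o(P)$. As $\psi''=\tanh^2$, we
have $\psi(\lambda w_i)\ge\min(1,\lambda^4)\psi(w_i)$ for $\lambda\ge0$. Hence
$\sum_i\psi(zc_i)\ge(1-o(1))P$. For small $\mu$, Lemma~\ref{lem:tilt} gives
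\[ \E(S-z)_+\le(\mu/\mu')\,\E(Z-z)_+ , \]
and then \eqref{eq:dual} gives $\langle\alpha,c\rangle\le m(\mu')$. It follows
that
\[
 \langle\alpha,w\rangle-\frac{|w|^2}2\le\frac{\langle\alpha,c\rangle^2}2
 \le\frac{m(\mu')^2}2\le\frac{m(\mu)^2}2-(1-2\epsilon)P .
\]
Adding $P$ and using \eqref{eq:legendre}, we obtain \eqref{eq:level}, a
contradiction.

For (2), we may assume $\sqrt W>\gamma$. By (1), $\mu$ is then bounded below
by an absolute constant. Take $c=a/\sqrt W$ and $z=T^{-1}(\mu)$, so that
$z=O(1)$ and $\chi=O(M)$. If $M$ is below a small constant, then
Lemma~\ref{lem:tilt} and \eqref{eq:dual} give $\sqrt W\le\gamma+O(M)$.
Otherwise the bound is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
With $\mu=T(z)$, we have $\Psi_r(\mu)=\E h(T(w))$ for
$w=(z+\sqrt rZ)/\sqrt{1-r}$. This $w$ has the law, at time $-\ln(1-r)$, of the
diffusion started at $z$ with generator
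$\frac12(\partial_z^2+z\partial_z)=\frac12\gamma^2\partial_\mu^2$. The
generator commutes with its semigroup. So, with $\Omega=\varphi/(T(1-T))$,
\[
 (1-r)\,\partial_r\Psi_r=\tfrac12\gamma^2\Psi_r''
 =-\tfrac12\E[\varphi(w)\Omega(w)].
\]
This proves the first assertion. Completing the square gives
\[
 F_r=\frac{\kappa(z)}{\varphi(z)},\qquad
 \kappa(z)=\frac{\E\,\Omega(\sqrt{1-r}\,z+\sqrt rZ)}{\sqrt{1-r}} .
\]
Since $\partial_\mu=-\varphi^{-1}\partial_z$, we also have
\[
 F_r''=\frac{\kappa''+3z\kappa'+(1+2z^2)\kappa}{\varphi(z)^3}.
\]
Now $\Omega(w)=\lambda(w)+\lambda(-w)$, where $\lambda=\varphi/T$ satisfies
$\lambda'=\lambda(\lambda-w)$. By the Mills expansion, $\Omega'$ and
$\Omega''$ are bounded and $\Omega(w)=|w|+O(1/(1+|w|))$. Hence, uniformly in
$r\le r_0$, the derivatives $\kappa'$ and $\kappa''$ are bounded, $\kappa$ is
bounded below by a positive constant, and $\kappa=|z|+O(1/(1+|z|))$. These
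estimates include $r=0$, and $F_0''>0$. This gives the claims about the two
ratios.

Finally, $G_p(\mu)=\frac12\gamma^2\int_0^rF_{r'}(\mu)\,\mathrm dr'
=\frac12r\mu\,(z^2+O(1))$ as $\mu\to0$. Since
$z^2=2\ln(1/\mu)-\ln\ln(1/\mu)+O(1)$, this proves \eqref{eq:asymp}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CT} V. Chandar and A. Tchamkerten. Most informative quantization
functions. Manuscript, 2014.
\bibitem{Chen} Z. Chen, A. Gohari, A. Javanmard, H. Lin, V. Mirrokni, C. Nair
and D. P. Woodruff. A proof of the most informative Boolean function
conjecture. arXiv:2609.24931, 2026.
\bibitem{CGN} Z. Chen, A. Gohari and C. Nair. A differential equation approach
to the most-informative Boolean function conjecture. Preprint, 2025.
\bibitem{CK} T. A. Courtade and G. R. Kumar. Which Boolean functions maximize
mutual information on noisy inputs? \emph{IEEE Trans. Inf. Theory} 60 (2014),
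4515--4525.
\bibitem{Eld} R. Eldan. A two-sided estimate for the Gaussian noise stability
deficit. \emph{Invent. Math.} 201 (2015), 561--624.
\bibitem{Haa} U. Haagerup. The best constants in the Khintchine inequality.
\emph{Studia Math.} 70 (1981), 231--283.
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell. An entropic proof of
Chang's inequality. arXiv:1205.0263, 2012.
\bibitem{JMW} A. Javanmard, V. Mirrokni and D. P. Woodruff. A proof of the
symmetric $q$-stability conjecture for Boolean functions on $[1/2,9]$.
arXiv:2612.11578, 2026.
\bibitem{KOW} G. Kindler, R. O'Donnell and D. Witmer. Remarks on the most
informative function conjecture at fixed mean. arXiv:1506.03167, 2015.
\bibitem{KS} D. Kramer and M. Saglam. On the most informative Boolean function
under noise. arXiv:2611.05430, 2026.
\bibitem{KT} V. K. Ky and T. Tran. Dictators are most informative.
arXiv:2609.24184, 2026.
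\bibitem{MB} H. Mahdavifar and A. Beirami. The most informative bit and
beyond: a proof of the Courtade--Kumar conjecture and multibit extensions.
arXiv:2609.26444, 2026.
\bibitem{OAI1} OpenAI. Sharp binary-information contraction on the discrete
cube. Preprint, \url{https://github.com/openai/math}, 2026.
\bibitem{OAI2} OpenAI. Hellinger contraction with arbitrary Boolean output
bias. Preprint, \url{https://github.com/openai/math}, 2026.
\bibitem{Sam} A. Samorodnitsky. On the entropy of a noisy function.
\emph{IEEE Trans. Inf. Theory} 62 (2016), 5446--5464.
\bibitem{Yu} L. Yu. On average distance, level-1 Fourier weight, and Chang's
lemma. arXiv:2504.02593, revised version with the section ``Small-Density
Gaussian Optimality''.
\bibitem{Yu78} L. Yu. Noise stability on the hypercube: order $7/8$.
arXiv:2611.00868, 2026.
\end{thebibliography}
\end{document}
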